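\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{{\sf E}}
\newcommand{\h}{{\cal H}}
\newcommand{\g}{{\cal G}}
\newcommand{\K}{{\cal K}}
\newcommand{\cee}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\R}{{\cal R}}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\gD}{\Delta}
\newcommand{\gL}{\Lambda}
\newcommand{\gc}{\gamma}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\nex}{_{\overline{x}}}
\newcommand{\ney}{_{\overline{y}}}

\begin{document}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{AMS subject classification: 05D40, 05D05, 05C65}
\footnotetext{Key words and phrases: Erd\H{o}s-Ko-Rado property, random hypergraph, Venn diagram}

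\title{A short proof of the Hamm-Kahn theorem on Erd\H{o}s-Ko-Rado for random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\h_k(n,p)$ be the binomial random $k$-uniform hypergraph on $n$ vertices. For $k<\sqrt{cn\log n}$, with $c<1/4$ fixed, Hamm and Kahn gave a criterion for every largest intersecting subfamily of $\h_k(n,p)$ to be a star with probability tending to 1.

We give a short, self-contained proof of both directions, for all such $k$ and all $p$, and correct the criterion in the case of maximum degree at most 2. The main tool is that the nonempty cells in the Venn diagram of a few random $k$-sets are dominated by an independent family.
\end{abstract}

\section{Introduction}

The Erd\H{o}s-Ko-Rado Theorem \cite{EKR} identifies, for $n>2k$, the largest intersecting families of $k$-subsets of an $n$-set: they are the stars. Balogh, Bohman and Mubayi \cite{BBM} asked when the same is true inside a random family, and obtained precise results for $k$ well below $\sqrt n$. Hamm and Kahn \cite{HK} gave an answer that reaches somewhat past $\sqrt n$. The purpose of this paper is to simplify their proof.

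Let $V=[n]$ and $\K=\binom Vk$, and let $\h=\h_k(n,p)$ contain each member of $\K$ independently with probability $p$. The {\em star} $\h_x$ consists of the edges of $\h$ through $x$. Its size is the degree $d(x)$, and $\gD$ is the maximum degree. A {\em clique} is a family of pairwise intersecting sets, and it is {\em trivial} if some vertex lies in all its members. We say $\h$ is {\em EKR} if all its largest cliques are stars. The parameters $k$ and $p$ depend on $n$, and ``a.s.'' means with probability tending to 1 as $n\to\infty$.

Put
\[
M=\tbinom{n-1}{k-1},\qquad \vp=\E\, d(x)=pM,\qquad m=\E|\h|=\vp n/k,
\]
and let $q$ be the probability that two independent uniform members of $\K$ intersect. If different pairs intersected independently, the expected number of cliques of size $t$ would be about
\[
\gL(t)=\tbinom mt q^{\binom t2},
\]
where $\binom mt=m(m-1)\cdots(m-t+1)/t!$. The following is \cite[Theorem 1.2]{HK}.

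\begin{thm}\label{MT}
Fix $c<1/4$ and let $k<\sqrt{cn\log n}$. If $\gL(\gD)\to0$ in probability, then $\h$ is a.s.\ EKR.
\end{thm}

A nontrivial clique has at least three edges, so the condition has to be adjusted for small $\gD$ before it becomes necessary. Set
\[
\gL'(t)=\begin{cases}(mq)^3&\text{if }t\le2,\\ \gL(t)&\text{if }t\ge3.\end{cases}
\]

\begin{thm}\label{MT'}
Fix $c<1/4$ and let $2\le k<\sqrt{cn\log n}$. Then, for any $p=p(n)$, $\h$ is a.s.\ EKR if and only if $\gL'(\gD)\to0$ in probability.
\end{thm}

\noindent
(When $k=1$, $\h$ is always EKR.)

This is \cite[Theorem 1.3]{HK} with one correction. In the arXiv version of December 2014, to which all our references are made, $\gL'(t)$ is 0 for $t\le2$. With that definition the ``if'' direction is false, since a triangle beats every star when $\gD=2$. For example, take $k=\lfloor\sqrt n\rfloor$ and $m=3$. Then $\gD\le2$ a.s., but with probability bounded away from 0, $\h$ consists of three pairwise intersecting edges with no common vertex. The ``only if'' direction of \cite{HK} is contained in Theorem~\ref{MT'}, and the two criteria agree whenever $\gD\ge3$ a.s.\ or $mq\to0$.

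Results for larger $k$ appear in \cite{BDDLS,GHO,HK2}. They do not give the precision of Theorem~\ref{MT'}, and we know of no proof of either theorem other than that in \cite{HK}.

\medskip
The main difficulty is to show that $t$ random $k$-sets form a clique with no vertex of very high degree with probability at most about $q^{\binom t2}$. In \cite{HK} this is done by exposing the sets in turn, using negative association and a martingale while tracking the vertices of degree 2 and of degree at least 3. Further arguments treat cliques with one or two vertices of high degree. The range $k<n^{1/2-\Omega(1)}$ is handled separately, partly by appeal to \cite{BBM}, and necessity is sketched for $k>n^{1/2-o(1)}$.

We look instead at the Venn diagram of the $t$ sets. A ratio of multinomial coefficients shows that its nonempty cells are dominated by an independent family (Lemma~\ref{Venn}). This gives a product bound (Corollary~\ref{Cover}), which deals with cliques far from stars, cliques close to stars, and the second moment in the proof of necessity. It applies to all $k$ in our range.

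Several ideas are taken from \cite{HK}: separating the cliques that are close to stars, the codegree bound, the second moment argument for $\gD$, the passage from large to small $\vp$ by random sampling, and the use of ``generic'' cliques for necessity. Describing an intersection pattern by its nonempty cells goes back to the clique covers of Karo\'nski, Scheinerman and Singer-Cohen \cite{KSS}. For binomial random intersection graphs, in which all vertex-set incidences are independent, comparisons with independent models appear in \cite{FSS,Ryb,KLN}; see also \cite{RS}. Lemma~\ref{Venn} is a one-sided analogue for sets of prescribed size. We use no result from these papers.

\medskip
Section~\ref{Main} states three lemmas and deduces sufficiency for small $\vp$. Section~\ref{Tools} contains the Venn diagram bound, and Sections~\ref{Gen} and \ref{Proofs} prove the lemmas. Large $\vp$ is treated in Section~\ref{Large} and necessity in Section~\ref{Nec}.

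\medskip\noindent
{\bf Usage.}
We set $\rho=k/n$ and $\vt=1-q$. For a family $\cee$, we write $\cee_x$ and $\cee\nex$ for the subfamilies of edges containing and avoiding $x$, and $d_\cee(x)=|\cee_x|$. The number of edges of $\h$ containing both $x$ and $y$ is $d(x,y)$. Logarithms are natural and $n$ is large. Since a limit can be verified by showing that every subsequence has a further subsequence along which it holds, we pass to subsequences freely.

\section{Main points}\label{Main}

From now on $k\ge2$, $p>0$ and $c=1/4-2\eps$, with $0<\eps<1/8$. Set
\[
T=\max\{\gD,3\},\qquad \mu(t)=\frac{m^t}{t!}\,q^{\binom t2},\qquad \vp^*=\frac{\log^2n}{\vt}.
\]
Thus $\h$ fails to be EKR exactly when it has a nontrivial clique with at least $T$ edges. Note that
\begin{equation}\label{mono}
\mu(t)^{1/t}=m\,q^{(t-1)/2}/(t!)^{1/t}\quad\text{is decreasing in }t\ge1.
\end{equation}
The next statement, a routine one, lets us work with $\mu$ in place of $\gL$.

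\begin{prop}\label{Dict}
With limits taken in probability, $\gL'(\gD)\to0$ if and only if $\mu(T)\to0$. Both hold if $\gL(\gD)\to0$, and both hold if $\vp>\vp^*$.
\end{prop}

\noindent
So Theorems~\ref{MT} and \ref{MT'} will follow from
\begin{equation}\label{goal}
\text{$\h$ is a.s.\ EKR}\iff\text{$\mu(T)\to0$ in probability.}
\end{equation}

For the rest of this section assume $\vp\le\vp^*$. Call an integer $t=t(n)=O(\vp^*)$ {\em admissible} if one of the following holds:
\begin{itemize}
\item[(I)] $t\ge3$ is fixed and $\vp\le n^{-1/(t+1)+o(1)}$;
\item[(II)] $t\to\infty$ and $\log(\vp/t)=o(\log n)$.
\end{itemize}
The first lemma says that quantiles of $T$ are admissible.

\begin{lemma}\label{LA}
Let $1/\log n\le\eta\le1/2$, and let $t$ be the least integer with $\Pr(T\le t)\ge\eta$. If $t$ is fixed or tends to infinity, then it is admissible. In case {\rm (II)} we also have, uniformly in $r\ge1$,
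\[
\Pr(d(x)\ge t-r)\le n^{-1+o(r)}.
\]
\end{lemma}

The other two concern cliques. Let $\R$ be the event that $d(x,y)<8$ for all $x\ne y$; we will see in \eqref{codeg} that it holds a.s. Let $\Q(x,r)$ be the event that $\h$ has a clique $\cee$ with
\[
|\cee|\ge\max\{t,d(x)\}\quad\text{and}\quad|\cee\nex|=r.
\]

\begin{lemma}\label{LB}
Let $t$ be admissible, with $\mu(t)\to0$. In case {\rm (I)}, a.s.\ every clique of $\h$ with at least $t$ edges is trivial. In case {\rm (II)}, a.s.\ every such clique $\cee$ has $|\cee\nex|<\eps t$ for some $x$.
\end{lemma}

\begin{lemma}\label{LC}
Let $t$ be admissible as in {\rm (II)}, with $\mu(t)\to0$. For $x\in V$ and $1\le r\le2\eps t$,
\[
\Pr(\Q(x,r)\wedge\R)\le\Pr(d(x)\ge t-r)\,n^{-\eps r}.
\]
\end{lemma}

\begin{proof}[Proof of ``$\Leftarrow$'' in \eqref{goal} for $\vp\le\vp^*$]
Choose $\eta\to0$ with $\eta\ge1/\log n$ and $\Pr(\mu(T)>\eta)<\eta$. Let $t$ be as in Lemma~\ref{LA}; we may assume it is fixed or tends to infinity. Then $T\ge t$ a.s. Since $\Pr(T\le t)\ge\eta$, some $s\in[3,t]$ has $\mu(s)\le\eta$, and so $\mu(t)\le\eta$ by \eqref{mono}.

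In case (I), Lemma~\ref{LB} finishes the proof. In case (II), it shows that, outside an event of probability $o(1)$, failure of EKR implies $\Q(x,r)\wedge\R$ for some $x$ and some $1\le r<\eps t$. By Lemmas~\ref{LA} and \ref{LC}, this has probability at most $\sum_{r\ge1}n^{-(\eps-o(1))r}=o(1)$.
\end{proof}

\section{Large deviations and Venn diagrams}\label{Tools}

If $X$ is binomial with mean $a$, then for integers $j\ge1$ and for $0<\delta\le1$,
\begin{equation}\label{tails}
\Pr(X\ge j)\le a^j/j!\le(ea/j)^j,\qquad \Pr(|X-a|\ge\delta a)\le2e^{-\delta^2a/3}.
\end{equation}
The first is a union bound and the second is Chernoff's inequality \cite[Corollary 2.3]{JLR}.

From $\vt=\prod_{i<k}(1-\frac k{n-i})$ we get $e^{-k^2/(n-2k)}\le\vt\le e^{-k^2/n}$. It follows that
\begin{equation}\label{basic}
q\le k^2/n\le q\log n,\qquad \rho\le n^{-1/2+o(1)},\qquad \vp^*\le n^{1/4-2\eps+o(1)},
\end{equation}
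and that, for $|\xi|\le1/\log n$,
\begin{equation}\label{perturb}
1-e^{-(1+\xi)k^2/n}=q\,\bigl[1+O(\vt(|\xi|+\rho)\log n)\bigr].
\end{equation}

Now let $s=O(\vp^*)$, and let $U$ be a set of size $n$ or $n-1$. Choose $A_1,\dots,A_s\sub U$ independently, each uniformly among the subsets of some prescribed size at most $k$. For $S\sub[s]$, let $N_S$ be the number of $v\in U$ with $\{i:v\in A_i\}=S$. Call $S$ {\em occupied} if $N_S>0$. Put
\[
\lambda_d=k^d/(n-sk)^{d-1}.
\]

\begin{lemma}\label{Venn}
The family of occupied sets of size at least 2 is stochastically dominated by the random family that contains each $S\sub[s]$ with $|S|\ge2$ independently with probability $1-e^{-\lambda_{|S|}}$.
\end{lemma}

\begin{proof}
The numbers $N_S$ with $|S|\ge2$ determine the remaining ones:
\[
N_{\{i\}}=|A_i|-\sum_{S\ni i,\,|S|\ge2}N_S,\qquad
N_\emptyset=|U|-\sum_i|A_i|+\sum_{|S|\ge2}(|S|-1)N_S.
\]
In particular $N_{\{i\}}\le k$ and $N_\emptyset+1\ge n-sk$. A choice of values is possible exactly when it makes every $N_{\{i\}}$ nonnegative, and its probability is then proportional to $1/\prod_{S\sub[s]}N_S!$.

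Fix $S$ of size $d\ge2$, and condition on $N_{S'}$ for all other $S'$ of size at least 2. The possible values of $N_S$ form an interval starting at 0. Raising $N_S$ from $a$ to $a+1$ lowers $N_{\{i\}}$ by 1 for each $i\in S$ and raises $N_\emptyset$ by $d-1$. So it multiplies the probability by
\[
\frac{\prod_{i\in S}N_{\{i\}}}{(a+1)(N_\emptyset+1)\cdots(N_\emptyset+d-1)}\le\frac{\lambda_d}{a+1}.
\]
Conditionally, then, $\Pr(N_S=a)\le\Pr(N_S=0)\lambda_d^a/a!$, and summing over $a$ gives $\Pr(N_S=0)\ge e^{-\lambda_d}$. Revealing the $N_S$ one at a time yields the domination.
\end{proof}

\begin{cor}\label{Cover}
Let $q\le\gc\le1$. Let $G$, and $G_S$ for each $S\sub[s]$ with $|S|\ge3$, be sets of pairs from $[s]$. The probability that each pair in $G$ is either occupied or belongs to $G_S$ for some occupied $S$ is at most
\[
(1+o(1))\,\gc^{|G|}\exp\Bigl[2n\sum_{|S|\ge3}\rho^{|S|}\bigl(\gc^{-|G_S|}-1\bigr)\Bigr].
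\]
\end{cor}

\begin{proof}
The event is increasing, so we may use the independent family of Lemma~\ref{Venn}. Let $Y_S$ be its indicators. By \eqref{basic}, $s^2\rho\le n^{-4\eps+o(1)}$, which gives $\lambda_d\le2n\rho^d$ for $d\le s$. Since $\vt s=O(\log^2n)$, \eqref{perturb} with $\xi=O(s\rho)$ gives
\[
(1-e^{-\lambda_2})^u\le(1+o(1))q^u\quad\text{uniformly in }u\le s^2.
\]
Condition on the $Y_S$ with $|S|\ge3$. At least $|G|-\sum Y_S|G_S|$ pairs remain, and each must itself be present. So the probability is at most
\[
(1+o(1))\,\E\,\gc^{|G|-\sum Y_S|G_S|}\le(1+o(1))\,\gc^{|G|}\prod_{|S|\ge3}\bigl[1+\lambda_{|S|}(\gc^{-|G_S|}-1)\bigr].\qedhere
\]
\end{proof}

\section{Generics}\label{Gen}

Here we prove Proposition~\ref{Dict} and Lemma~\ref{LA}. By \eqref{tails},
\begin{equation}\label{Dup}
\gD\le9(\vp+\log n)\quad\text{a.s.}
\end{equation}
Also $d(x,y)$ is binomial with mean at most $\vp\rho$, so for $\vp\le\vp^*$,
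\begin{equation}\label{codeg}
\Pr(\overline\R)\le n^2(\vp^*\rho)^8=o(1).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{Dict}]
If $\vp>\vp^*$, then a.s.\ $\vp/2\le\gD\le2\vp\le m$. Using $q\le e^{-\vt}$ and $\vt\vp>\log^2n$, we then have
\begin{equation}\label{tiny}
0\le\gL(\gD)\le\mu(\gD)\le\bigl[(2e/\rho)\,e^{-\vt(\gD-1)/2}\bigr]^\gD=o(1).
\end{equation}

Now let $\vp\le\vp^*$, and note that $\gL'(\gD)=6\mu(T)$ whenever $\gD\le2$. If $m$ is bounded, then $n\vp^3\to0$, so $\gD\le2$ a.s. Moreover $\h$ is then empty with probability $\Omega(1)$, so $\gL(\gD)$ does not tend to 0.

It remains to consider $m\to\infty$. Here $\gD^2/m\to0$ in probability. Indeed, if $\vp\le n^{-1/5}$ then $\gD\le5$ a.s., and otherwise \eqref{Dup} gives $\gD^2/m=O(\rho\vp+\rho\log^2n/\vp)=o(1)$ a.s. Thus $\gL(\gD)/\mu(\gD)\to1$ in probability, which gives the equivalence. Finally, $\mu(\gD)<1$ implies $\gD\ge1$, and hence $\mu(T)\le\mu(\gD)$ by \eqref{mono}.
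\end{proof}

\begin{proof}[Proof of Lemma~\ref{LA}]
By \eqref{Dup}, $t=O(\vp^*)$. If $t=3$ and $\vp\le n^{-1/4}$ then (I) holds, so exclude this case. If $t\ge4$, then $1/2\le\Pr(\gD\ge t)\le n(e\vp/t)^t$. Hence
\[
K:=1+2t/\vp
\]
is $O(n^{1/4})$ in all remaining cases, and is $n^{o(1)}$ if $t\to\infty$. Since $\Pr(d(x)\le t)\ge\eta$, Chebyshev's inequality gives $\vp\le\max\{2t,4\log n\}$. So (II) holds if $t\to\infty$.

Let $P=\Pr(d(x)>t)$. For $1\le j\le t+1$ we have, since $M\ge n-1$,
\[
\frac{\Pr(d(x)=j-1)}{\Pr(d(x)=j)}=\frac{j(1-p)}{(M-j+1)p}\le\frac{2t}\vp.
\]
Therefore $\Pr(d(x)\ge j-1)\le K\Pr(d(x)\ge j)$, and
\begin{equation}\label{ratio}
\Pr(d(x)>t-l)\le K^lP\qquad(l\ge0).
\end{equation}
Conditioning on $d(x,y)$ now gives, for $x\neq y$,
\[
\Pr(d(x)>t,\ d(y)>t)\le P^2\,\E K^{2d(x,y)}\le P^2e^{K^2\vp\rho},
\]
and $K^2\vp\rho=K(\vp+2t)\rho\le n^{-2\eps+o(1)}$. Apply Chebyshev's inequality to the number of vertices of degree greater than $t$. We get
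\[
\eta\le\Pr(\gD\le t)\le(nP)^{-1}+O(n^{-\eps}),
\]
so $nP\le2\log n$. If $t\to\infty$, then \eqref{ratio} with $l=r+1$ gives the stated tail bound. If $t$ is fixed, then $l=t+1$ gives $K\ge n^{1/(t+1)-o(1)}$, which implies (I).
\end{proof}

We need one more parameter. For admissible $t$ and $1/\log n\le\eta\le1$, define $\gc>0$ by
\begin{equation}\label{gamma}
\frac{m^t}{t!}\,\gc^{\binom t2}=\eta,\qquad\text{that is,}\qquad \rho\,\gc^{-(t-1)/2}=\frac{\vp}{(\eta\,t!)^{1/t}}.
\end{equation}
Thus $\gc\ge q$ if $\mu(t)\le\eta$, and $\gc\le q$ if $\mu(t)\ge\eta$. In case (II) the last expression in \eqref{gamma} is $n^{\pm o(1)}$, so
\begin{equation}\label{gammaII}
0<\log(1/\gc)=O(t^{-1}\log n)\qquad\text{and}\qquad\gc^{t/2}=\rho\,n^{\pm o(1)}.
\end{equation}

\section{Proofs of Lemmas~\ref{LB} and \ref{LC}}\label{Proofs}

Let $t$ be admissible with $\mu(t)\to0$. Take $\eta=\max\{\mu(t),1/\log n\}$, so that $\eta\to0$ and $\gc\ge q$. Set $D=t-1$ in case (I) and $D=\lfloor(1-\eps)t\rfloor$ in case (II). Both lemmas come from the following estimate.

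\begin{prop}\label{Key}
Let $A_1,\dots,A_t$ be as in Section~\ref{Tools}, and let $G$ be a set of pairs from $[t]$. The probability that each pair in $G$ is contained in an occupied set of size at most $D$ is at most $(1+o(1))\gc^{|G|}$.
\end{prop}

\begin{proof}
We may assume $\gc\le1$. Apply Corollary~\ref{Cover} with $G_S=\binom S2$ for $|S|\le D$ and $G_S=\emptyset$ otherwise. It suffices to show that $\sum_{d=3}^Df(d)=o(1)$, where
\[
f(d)=n\tbinom td\rho^d\bigl(\gc^{-\binom d2}-1\bigr)\le n\tbinom td u_d^d,\qquad u_d=\rho\,\gc^{-(d-1)/2}.
\]

\noindent{\em Case} (I). The sum is empty if $t=3$, so let $t\ge4$. The $u_d$ form a geometric progression. By \eqref{basic}, $u_2\le\rho/\sqrt q\le n^{-1/2+o(1)}$, and by \eqref{gamma}, $u_t\le n^{-1/(t+1)+o(1)}$. So $f(d)\le n^{1-g(d)+o(1)}$, with
\[
g(d)=\frac d{t-2}\Bigl(\frac{t-d}2+\frac{d-2}{t+1}\Bigr).
\]
This function is concave, with $g(2)=1$ and $g(t-1)=1+\frac{(t-3)^2}{2(t-2)(t+1)}>1$. Hence $g(d)>1$ for $3\le d\le t-1$.

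\medskip\noindent{\em Case} (II). We use \eqref{basic} and \eqref{gammaII}. First, $\gc^{-3}-1\le3\gc^{-3}\log(1/\gc)\le n^{o(1)}/t$, so
\[
f(3)\le t^2\rho^3n^{1+o(1)}=o(1).
\]
For $d\ge4$ we have $f(d)\le n(etu_d/d)^d$ and $u_d\le\rho^{1-d/t}n^{o(1)}$. If $d\le\eps t$, then $etu_d/d\le t\rho^{1-\eps}n^{o(1)}\le n^{-1/4-\eps}$. If $\eps t<d\le D$, then $etu_d/d\le\rho^\eps n^{o(1)}\le n^{-\eps/3}$. Since $t\to\infty$, both ranges contribute $o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LB}]
Call a family $\{A_1,\dots,A_t\}$ {\em bad} if every pair from $[t]$ is contained in an occupied set of size at most $D$. In particular, a clique of size $t$ with maximum degree at most $D$ is bad. By Proposition~\ref{Key}, the expected number of bad families in $\h$ is at most
\[
(1+o(1))\,\gc^{\binom t2}m^t/t!=(1+o(1))\,\eta=o(1).
\]
So we may assume that there are none, and that $\R$ holds. Let $\cee$ be a clique of $\h$ with $|\cee|\ge t$.

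In case (I), suppose $\cee$ is nontrivial, and let $\{A_1,\dots,A_s\}\sub\cee$ be minimal with empty intersection. If $s\le t$, extend it to $t$ edges of $\cee$; these form a bad family. If $s>t$, then for each $i$ some vertex lies in all of $A_1,\dots,A_s$ except $A_i$. So for $A_1,\dots,A_t$ every set $[t]\sm\{i\}$ is occupied, and as $t\ge3$ we again have a bad family.

In case (II), some $x$ has $d_\cee(x)>D$, since otherwise any $t$ edges of $\cee$ would be bad. Suppose $|\cee\nex|\ge t-D$, and take $D$ edges from $\cee_x$ and $t-D$ from $\cee\nex$. By $\R$, each $y\ne x$ lies in at most $t-D+7\le D$ of them, so they form a bad family. Hence $|\cee\nex|\le t-D-1<\eps t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LC}]
A clique $\cee$ as in $\Q(x,r)$ satisfies $|\cee_x|\ge t-r$ and $|\h_x\sm\cee|\le r$. Condition on a value $d\ge t-r$ of $d(x)$, and list $\h_x$ in uniformly random order. At least $t-r$ of the first $\min\{d,t\}$ edges in the list belong to $\cee$. There are at most $\binom tr\le t^r$ ways to choose $t-r$ of these positions.

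Fix such a choice. The edges $A_1,\dots,A_{t-r}$ in these positions form a uniform tuple of distinct members of $\K_x$, independent of $\h\nex$. As $t^2=o(M)$, treating them as independent costs only a factor $1+o(1)$. If they lie in $\cee$ and $\R$ holds, then there are $A_{t-r+1},\dots,A_t\in\h\nex$ such that
\begin{itemize}
\item $A_i\cap A_j\ne\emptyset$ whenever $i\le t-r<j$, and
\item no vertex other than $x$ lies in more than $r+7\le D$ of the $t$ sets.
\end{itemize}
Apply Proposition~\ref{Key} to the sets $A_i\sm\{x\}$, with $U=V\sm\{x\}$ and $G$ complete bipartite. It bounds the expected number of such $r$-tuples by $(1+o(1))m^r\gc^{r(t-r)}$. Thus
\[
\Pr(\Q(x,r)\wedge\R)\le(1+o(1))\Pr(d(x)\ge t-r)\,\bigl(t\,m\,\gc^{t-r}\bigr)^r.
\]
Finally, $m=\vp/\rho\le tn^{o(1)}/\rho$, so \eqref{gammaII} and \eqref{basic} give
\[
t\,m\,\gc^{t-r}\le t^2\rho^{1-4\eps}n^{o(1)}\le n^{-2\eps+o(1)}.\qedhere
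\]
\end{proof}

\section{Large $\vp$}\label{Large}

We finish the proof of sufficiency by showing that $\h$ is a.s.\ EKR when $\vp>\vp^*$. First, a.s.
\begin{equation}\label{miss}
\text{each $A\in\h$ is disjoint from at least $\vt\vp/2$ edges of $\h_y$, for every $y\notin A$.}
\end{equation}
Indeed, $A$ is disjoint from $\binom{n-k-1}{k-1}\ge\vt M$ members of $\K_y$. So by \eqref{tails} the expected number of pairs $(A,y)$ violating \eqref{miss} is at most
\[
2nm\,e^{-\vt\vp/12}\le2n^3\,\vt\vp\,e^{-\vt\vp/12}=o(1),
\]
since $\vt\vp>\log^2n$. Also $\gD\ge\vp/2$ a.s.

Form $\g$ by keeping each edge of $\h$ independently with probability $\vp^*/\vp$. Then $\g$ is distributed as $\h_k(n,\vp^*/M)$. For this hypergraph, $t=\lfloor\vp^*/3\rfloor$ is admissible as in (II), and $\mu(t)\to0$ as in \eqref{tiny}. Let ${\cal B}$ be the event that $\g$ has a clique $\D$ and a vertex $x$ with
\[
|\D|\ge\max\{t,d_\g(x)\}\quad\text{and}\quad\tfrac13\log^2n\le|\D\nex|\le2\min_y|\D\ney|.
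\]
Lemmas~\ref{LB} and \ref{LC}, applied to $\g$, give
\[
\Pr({\cal B})\le o(1)+n\sum_{r\ge(\log^2n)/3}n^{-\eps r}=o(1).
\]

Now fix an outcome of $\h$ that satisfies \eqref{miss} and $\gD\ge\vp/2$ but is not EKR. It is enough to show that ${\cal B}$ then has conditional probability at least $1/2-o(1)$. Take a nontrivial clique $\cee\sub\h$ with $|\cee|\ge\gD$. Every vertex $y$ is avoided by some $A\in\cee$, so \eqref{miss} and $|\cee|\ge d(y)$ give
\[
|\cee\ney|\ge|\h_y\sm\cee|\ge\vt\vp/2.
\]
Choose $x$ to minimize $|\cee\nex|$, and put $\D=\cee\cap\g$. Each $|\D\ney|$ is binomial with mean at least $\frac12\log^2n$, so a.s.\ they all lie between $2/3$ and $4/3$ times their means. This gives the required bounds on $|\D\nex|$. Since $\E|\D|\ge\vp^*/2$, a.s.\ $|\D|\ge t$. Lastly, $|\D\nex|$ and $|\g_x\sm\D|$ are independent binomials with the same success probability, and the first has at least as many trials. So $|\D|\ge d_\g(x)$ with probability at least $1/2$. \qed

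\section{Necessity}\label{Nec}

Suppose $\mu(T)$ does not tend to 0 in probability. Along a subsequence we then have $\Pr(\mu(T)\ge\eta)\ge\eta$ for a fixed $\eta\in(0,1/2]$, and $\vp\le\vp^*$ by Proposition~\ref{Dict}. Let $t$ be as in Lemma~\ref{LA}; we may assume it is admissible. Since $\Pr(T<t)<\eta$, some $s\ge t$ has $\mu(s)\ge\eta$. So by \eqref{mono},
\begin{equation}\label{mubig}
\mu(i)\ge\eta\qquad(0\le i\le t).
\end{equation}
In particular the $\gc$ of \eqref{gamma} is at most $q$. We also have
\begin{equation}\label{kbig}
t^2/k\le n^{-\Omega(1)}.
\end{equation}
In case (I) this holds because $\vp k\ge mq\ge(6\eta)^{1/3}$ and $\vp\le n^{-\Omega(1)}$. In case (II), $k^2/n\ge q\ge\gc\ge n^{-o(1)}$, so it follows from \eqref{basic}.

Set $b=\lceil t\log^2n\rceil$. Call $\{A_1,\dots,A_t\}\sub\K$ {\em generic} if
\begin{itemize}
\item[(a)] no vertex lies in four of the sets, or in all of them;
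\item[(b)] each set has at most $b$ vertices in the union of the others;
\item[(c)] every pair from $[t]$ is occupied.
\end{itemize}
Conditions (a) and (c) force the sets to be distinct and to form a nontrivial clique. Let $X$ be the number of generic families in $\h$. We will show that
\begin{equation}\label{three}
\E X\ge(1-o(1))\mu(t),\qquad \E X^2=O(\mu(t)^2),\qquad \E[X{\bf 1}_{\{\gD\le t\}}]\ge(\eta-o(1))\E X.
\end{equation}
The Cauchy-Schwarz inequality then gives $\Pr(X>0,\ \gD\le t)=\Omega(1)$. On this event $\h$ is not EKR, so \eqref{three} completes the proof of \eqref{goal}.

\medskip\noindent
{\bf First moment.}
Let $A_1,\dots,A_t$ be independent and uniform in $\K$. Then (a) fails with probability at most $n(t\rho)^4+n\rho^3=o(1)$, and (b) fails with probability at most
\[
t\tbinom kb(t\rho)^b\le t(e/\log n)^b\le e^{-b}.
\]
List the pairs from $[t]$, and let ${\cal E}_h$ be the event that (a) holds and the first $h$ pairs are occupied. Let $\{i,j\}$ be the $h$th pair and $W=\bigcup_{l\ne i,j}A_l$. Condition on the $A_l$ with $l\ne i,j$, and on $A_i\cap W$ and $A_j\cap W$. This decides ${\cal E}_{h-1}$, and leaves $A_i\sm W$ and $A_j\sm W$ independent uniform subsets of $V\sm W$ of known sizes. If both sizes are at least $k-b$, these subsets meet with probability at least
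\[
q_-:=1-e^{-(k-b)^2/n}.
\]
Thus $\Pr({\cal E}_h)\ge q_-\Pr({\cal E}_{h-1})-e^{-b}$. By induction, the sets are generic with probability at least
\[
(1-o(1))\,q_-^{\binom t2}-t^2e^{-b}.
\]
By \eqref{perturb}, \eqref{kbig} and $\vt t=O(\log^2n)$, we have $q_-^{\binom t2}\sim q^{\binom t2}$. By \eqref{mubig}, $q^{\binom t2}\ge\eta m^{-t}\ge\eta n^{-2t}$, so the term $t^2e^{-b}$ is negligible. This proves the first part of \eqref{three}.

\medskip\noindent
{\bf Second moment.}
Let $I$ and $J$ be $t$-sets with union $[2t-i]$, and let $A_1,\dots,A_{2t-i}$ be independent and uniform in $\K$. Suppose the families indexed by $I$ and by $J$ are both generic. Then each pair from $I$ equals $S\cap I$ for some occupied $S\sub[2t-i]$, and likewise for $J$. Apply Corollary~\ref{Cover} with $q$ in the role of $\gc$, with $G=\binom I2\cup\binom J2$, and with $G_S=G\cap\{S\cap I,S\cap J\}$. As $|G_S|\le2$, the argument of the exponential is
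\[
O\bigl(n(t\rho)^3\vt/q^2\bigr)=O\bigl(t^3\vt\log^2n/k\bigr)=o(1),
\]
by \eqref{basic} and \eqref{kbig}. So, as for cliques in a binomial random graph,
\[
\E X^2\le(1+o(1))\sum_{i=0}^t\frac{m^{2t-i}q^{2\binom t2-\binom i2}}{i!\,(t-i)!^2}
=(1+o(1))\,\mu(t)^2\sum_{i=0}^t\frac{\binom ti^2}{\mu(i)}.
\]
In case (I) the last sum is bounded, by \eqref{mubig}. In case (II), for $1\le i\le t$,
\[
\mu(i)^{1/i}\ge m\,\gc^{(i-1)/2}/(t!)^{1/t}=\eta^{1/t}\gc^{-(t-i)/2},
\]
so $\mu(i)\ge\eta\,\gc^{-i(t-i)/2}$. By symmetry the sum is at most
\[
\frac2\eta\Bigl(1+\sum_{1\le i\le t/2}\bigl[(et/i)^2\gc^{(t-i)/2}\bigr]^i\Bigr).
\]
By \eqref{gammaII}, the expression in square brackets is at most $t^2\rho^{1-\eps}n^{o(1)}$ if $i\le\eps t$, and at most $\rho^{1/2}n^{o(1)}$ otherwise. Both bounds are $o(1)$, so the sum is again bounded.

\medskip\noindent
{\bf The maximum degree.}
Fix a generic $\cee$. Given $\cee\sub\h$, the hypergraph is distributed as the union of $\cee$ and an unconditioned copy of $\h$. Hence
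\[
\Pr(\gD\le t\mid\cee\sub\h)\ge\eta-\sum_{v\in\bigcup\cee}\Pr\bigl(d(v)>t-d_\cee(v)\bigr).
\]
In case (I), at most $tk$ vertices have $d_\cee(v)=1$ and at most $tb$ have $2\le d_\cee(v)\le t$. So the sum is at most $tk\vp^t+tb\vp=o(1)$. In case (II), (a) and Lemma~\ref{LA} bound it by $tk\Pr(d(x)\ge t-2)\le tk\,n^{-1+o(1)}=o(1)$. Summing over $\cee$ gives the last part of \eqref{three}. \qed

\end{document}
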